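# A short proof of the limit theorem for value-constrained concave regression, and of the Wilks phenomenon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doss found the local limit law of the concave least squares estimator constrained to take the true value at a point. We give a short, self-contained proof, including existence and uniqueness of the limit process. It rests on one deterministic estimate between consecutive zeros of the dual function, and on the convexity of $(u')^2-uu''$ when $u$ is the difference of two dual functions. The errors need only have finite variance. The same argument proves Doss's conjecture that the likelihood ratio statistic has a universal limit law.

## 1. Setting and results

We observe $Y_i=r_0(x_i)+\varepsilon_i$ for $1\le i\le n$, with a fixed design depending on $n$. Let $F_n$ be the empirical distribution function of the design. Fix $x_0\in(0,1)$ and assume:

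- **(A1)** $x_i\in[0,1]$ and $c_1/n\le x_{i+1}-x_i\le c_2/n$, for constants $c_1,c_2>0$.
- **(A2)** $F_n(x)-x=o(n^{-1/5})$ uniformly in a neighbourhood of $x_0$.
- **(A3)** $r_0:\mathbb R\to\mathbb R$ is concave, and $C^2$ near $x_0$, with $r_0(x_0)=y_0$ and $a:=-r_0''(x_0)/24>0$.
- **(A4)** The errors are i.i.d. from a fixed law with mean $0$ and variance $\sigma^2\in(0,\infty)$.

Take $n$ so large that $x_1<x_0<x_n$. Let $\hat r_n$ minimize $\mathrm{RSS}(r)=\sum_i(Y_i-r(x_i))^2$ over concave $r$, and let $\hat r_n^0$ minimize it over concave $r$ with $r(x_0)=y_0$. As usual, the fitted values (together with $(x_0,y_0)$ for $\hat r_n^0$) are interpolated and extrapolated linearly. The likelihood ratio statistic is
$$T_n=\mathrm{RSS}(\hat r_n^0)-\mathrm{RSS}(\hat r_n).$$
Define the rescaling
$$(S_nr)(t)=n^{2/5}\big(r(x_0+n^{-1/5}t)-y_0-r_0'(x_0)n^{-1/5}t\big),$$
and put $g_n=S_n\hat r_n$, $g_n^0=S_n\hat r_n^0$ and $f_n=S_nr_0$.

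### Previous results

For sub-Gaussian errors, Mammen [10] found the rate of convergence of $\hat r_n(x_0)$. Groeneboom, Jongbloed and Wellner [8, 9] found its limit law in terms of the "invelope" of integrated Brownian motion. Ghosal and Sen [7] treated flatter regression functions under an exponential moment condition.

The main theorem of Doss [4, Theorem 4] states that, under (A1)–(A4) and sub-Gaussian errors, $g_n^0$ converges in law in $L^p[-K,K]$ to a process characterized in [4, Theorem 3]. His proof, the only one I know, uses:

- a white noise problem on compact intervals, with a perturbation analysis at non-isolated knots;
- a uniqueness argument by cases on shared knots, completed by reference to Doss and Wellner [5];
- empirical process bounds from [10];
- tightness arguments from [5, 9] for processes anchored at random knots, and for their first three derivatives.

Doss also conjectured that $T_n/\sigma^2$ has a universal limit [4, Conjecture 1]. He derived this from an unverified assumption on a remainder term [4, Theorem 5]. Analogous results are known for monotone functions [1] and for the mode of a log-concave density [6]. Deng, Han and Sen [3] obtained pivotal limits in convex regression for a different statistic. I know of no earlier proof of the conjecture.

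### The limit problem

For concave $g$, write $\kappa_g=-g''$, a nonnegative measure. *Data* are a triple $(\mu,f,w)$: a measure, a concave function with $f(0)=0$, and a right-continuous function with left limits. A *solution* is a triple $(g,D,\lambda)$, with $g:\mathbb R\to\mathbb R$ concave, $D$ continuous and $\lambda\in\mathbb R$, such that
$$D''=(f-g)\mu+dw+\lambda\delta_0,\qquad D\ge0,\qquad \int D\,d\kappa_g=0. \tag{1}$$
The first equation means that $D$ is a primitive of a function $D'$ satisfying
$$D'(t)-D'(s)=\int_{(s,t]}(f-g)\,d\mu+w(t)-w(s)+\lambda 1_{\{s<0\le t\}}\qquad(s<t).$$
A solution is *free* if $\lambda=0$ and *pinned* if $g(0)=0$. We consider only these two kinds, so always $\lambda g(0)=0$.

Call a continuous path $w$ with $w(0)=0$ *tame* if, as $|t|\to\infty$,
$$w(t)=O(|t|),\qquad \operatorname{osc}_{[t,t+1]}w=O(\log|t|).$$
Two-sided standard Brownian motion $W$ is almost surely tame, by the strong law and the Borel–Cantelli lemma. *Limit data* are data $(dt,q,w)$ with $q(t)=-12at^2$ and $w$ tame.

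**Theorem A.** *Limit data have exactly one free solution and exactly one pinned solution. Both are Borel functions of $w$.*

For $w=\sigma W$, denote their first components by $\hat r_{a,\sigma}$ and $\hat r^0_{a,\sigma}$.

**Theorem B.** *Under (A1)–(A4), $(g_n,g_n^0)$ converges in law to $(\hat r_{a,\sigma},\hat r^0_{a,\sigma})$ in the topology of locally uniform convergence. In particular, $g_n^0\to_d\hat r^0_{a,\sigma}$ in $L^p[-K,K]$ for all $K>0$ and $1\le p\le\infty$.*

**Theorem C.** *The integral $\mathbb D=\int_{\mathbb R}\big(\hat r_{1,1}^2-(\hat r^0_{1,1})^2\big)\,dt$ converges absolutely almost surely. Under (A1)–(A4), $T_n\to_d\sigma^2\mathbb D$.*

### What is new

Theorems A and B contain Doss's Theorems 3 and 4. They weaken the error assumption to finite variance and give uniform convergence. Their proof occupies Sections 2–5 and uses no result from the shape-constrained literature. Its only outside tools are the theorems of Arzelà–Ascoli, Donsker, Prohorov and Skorokhod, and Kolmogorov's maximal inequality.

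Theorem C, proved in Section 6, is Doss's conjecture with the limit he predicted. Section 7 identifies $\hat r^0_{a,\sigma}$ with his process. It also shows that his printed conditions need a small correction when $0$ is a knot.

Several ideas are borrowed. The dual function $D$ comes from [4, 8, 9]. Bounding knot spacings by comparing curvature with noise, and then bounding the fit by concavity, follows the strategy of [9, 10]. The expression $(u')^2-uu''$ is a familiar auxiliary function for fourth order differential equations; see, for example, [2].

### Conventions

A *gap* of a solution is a connected component of $\{D>0\}$. By (1), $g$ is affine on each gap. Since $D\ge0$,
$$D'(z-)\le0\le D'(z+)\qquad\text{whenever }D(z)=0. \tag{2}$$
First derivatives are taken right-continuous. Integrals against $dw$ are Stieltjes integrals of Lipschitz functions, so they may be integrated by parts. Positive constants $c,C$ may change from line to line.

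## 2. The estimators solve (1)

Put $t_i=n^{1/5}(x_i-x_0)$ and $\mu_n=n^{-4/5}\sum_i\delta_{t_i}$. Let $w_n$ be the right-continuous step function with $w_n(0)=0$ and jump $n^{-2/5}\varepsilon_i$ at $t_i$. We call $(\mu_n,f_n,w_n)$ *sample data*. By (A2) and (A3),
$$\mu_n((s,t])\to t-s\quad\text{and}\quad f_n\to q,\qquad\text{locally uniformly}. \tag{3}$$
Expanding squares gives $\mathrm{RSS}(r)=\sum_i\varepsilon_i^2+Q_n(S_nr)$, where
$$Q_n(g)=\int(g-f_n)^2\,d\mu_n-2\int(g-f_n)\,dw_n.$$
Until the proof of Theorem B, the $\varepsilon_i$ are arbitrary real numbers.

**Lemma 1.** *Sample data have a free solution $(g_n,D_n,0)$ and a pinned solution $(g_n^0,D_n^0,\lambda_n)$, with $D_n$ and $D_n^0$ vanishing outside $[t_1,t_n]$. If $(g,D,\lambda)$ is either of them and $G$ is concave, then*
$$Q_n(G)-Q_n(g)=\int(G-g)^2\,d\mu_n+2\int D\,d\kappa_G+2\lambda G(0). \tag{4}$$

*Proof.* Let $g$ be $g_n$ or $g_n^0$, and let $\rho=(f_n-g)\mu_n+dw_n$. Then
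$$Q_n(G)-Q_n(g)=\int(G-g)^2\,d\mu_n-2\int(G-g)\,d\rho. \tag{5}$$
The function $g$ minimizes $Q_n$ over a convex cone: either all concave functions, or those vanishing at $0$. Hence $\int\varphi\,d\rho\le0$ for $\varphi$ in that cone, with equality for $\varphi=g$.

Put $\lambda=-\rho(\mathbb R)$, which is $0$ in the free case, and put $\nu=\rho+\lambda\delta_0$. For every concave $\varphi$,
$$\int\varphi\,d\nu=\int(\varphi-\varphi(0))\,d\rho\le0,$$
with equality for affine $\varphi$ and for $\varphi=g$. So $D(t)=\int(t-s)_+\,d\nu(s)$ is nonnegative, vanishes outside $[t_1,t_n]$, and satisfies $D''=\nu$.

Integration by parts gives $\int G\,d\nu=-\int D\,d\kappa_G$ for concave $G$. Taking $G=g$ completes (1). Substituting into (5) gives (4). ∎

For sample data, "solution" will always mean one of these two.

## 3. The gap estimate

Fix $\delta\in(0,1)$ such that $12a\le-r_0''\le48a$ on $[x_0-2\delta,x_0+2\delta]$. For a bounded gap $(\alpha,\beta)$ of a solution, put
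$$L=\beta-\alpha,\qquad m=\max_{[\alpha,\beta]}|g-f|,\qquad \omega=\sup_{s,t\in[\alpha,\beta]}|w(t\pm)-w(s\pm)|.$$

**Lemma 2.** *There are constants $C$ and $n_0$, not depending on the noise, such that*
$$L^3+Lm\le C\omega. \tag{6}$$
*For limit data this holds for every bounded gap. For sample data it holds if $n\ge n_0$, $L\ge1$, and the gap meets $[-\delta n^{1/5},\delta n^{1/5}]$.*

*Proof.* On $I=[\alpha,\beta]$ the function $\psi=g-f$ is convex, because $g$ is affine there. We bound $\int_{(\alpha,\beta)}\psi^2d\mu$ from both sides.

*Upper bound.* Since $D(\alpha)=D(\beta)=0$, two integrations by parts give
$$0\le\int_{(\alpha,\beta)}D\,d\psi'=\psi(\alpha)D'(\alpha+)-\psi(\beta)D'(\beta-)+\int_{(\alpha,\beta)}\psi\,dD'.$$
Since $\lambda\psi(0)=0$, the multiplier disappears from (1):
$$\psi\,dD'=-\psi^2\,d\mu+\psi\,dw.$$
By (2), $D'(\alpha+)$ equals the jump of $D'$ at $\alpha$ times a number in $[0,1]$. The last identity therefore gives $\psi(\alpha)D'(\alpha+)\le m\omega$. In the same way, $-\psi(\beta)D'(\beta-)\le m\omega$.

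The convex function $\psi$ has total variation at most $4m$ on $I$, so integration by parts gives $\int_{(\alpha,\beta)}\psi\,dw\le5m\omega$. Altogether,
$$\int_{(\alpha,\beta)}\psi^2\,d\mu\le7m\omega. \tag{7}$$

*Lower bound.* There is a constant $A$ such that
$$m\ge L^2/A,\qquad \operatorname{osc}_{(\alpha,\beta)}f'\le AL. \tag{8}$$
Indeed, by a second difference, a function with second derivative at most $-b<0$ on an interval of length $\ell$ is at uniform distance at least $b\ell^2/16$ from every affine function. This gives (8) for $f=q$.

For $f=f_n$, both inequalities are invariant under the rescaling $S_n$. So consider $r_0$ on an interval in $[0,1]$ that has length $\ell$ and meets $[x_0-\delta,x_0+\delta]$. It contains a subinterval of length $\delta\ell$ on which $r_0''\le-12a$, which gives the first inequality. The second follows from $|r_0''|\le48a$ if $\ell\le\delta$, and from the boundedness of $r_0'$ on $[0,1]$ if $\ell>\delta$.

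The mean slope of $\psi$ on $I$ has absolute value at most $2m/L$. By (8),
$$|\psi'|\le 2m/L+AL\le(2+A^2)\,m/L\quad\text{on }(\alpha,\beta).$$
Hence $|\psi|\ge m/2$ on an open subinterval of length $L/(4+2A^2)$. Its $\mu$-measure is at least $cL$. For sample data this uses (A1), $I\subset[t_1,t_n]$, $L\ge1$ and $n\ge n_0$.

So (7) gives $cLm^2\le 7m\omega$, that is, $Lm\le C\omega$. Finally $L^3\le ALm$ by (8). ∎

## 4. Uniqueness

In this section the data are limit data, and constants may depend on $w$.

**Lemma 3.** *For any solution, all gaps are bounded. As $|t|\to\infty$, the function $D$ has zeros within distance $O(\log|t|)$ on both sides of $t$, and $D'(t)=O(\log^2|t|)$.*

*Proof.* If $g$ were affine on a half-line, (1) would give $D'(t)=-4at^3+O(t^2)$ there. This contradicts $D\ge0$. So gaps are bounded.

For a gap containing $t$, tameness gives
$$\omega\le C(1+L)\log(2+|t|+L).$$
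Together with $L^3\le C\omega$, this yields $L=O(\log|t|)$ and $\omega=O(\log^2|t|)$.

Away from $0$ the function $D'$ is continuous, so by (2) it vanishes at the zeros of $D$. If instead $t$ lies in a gap and $|t|$ is large, the closure of that gap misses $0$. Integrating (1) from its left endpoint and using (6) gives $|D'(t)|\le Lm+\omega\le C\omega$. ∎

Now let $(g,D,\lambda)$ and $(\tilde g,\tilde D,\tilde\lambda)$ be two solutions, each either free or pinned. Put
$$h=g-\tilde g,\qquad u=\tilde D-D,\qquad E=(u')^2-uh,\qquad J=u'h-uh'.$$
The noise cancels in $u$. By (1),
$$u''=h\,dt+(\tilde\lambda-\lambda)\delta_0,\qquad -uh''=\tilde D\kappa_g+D\kappa_{\tilde g}\ge0. \tag{9}$$
The functions $u,h$ are locally Lipschitz, and $u',h'$ are locally of bounded variation. The product rule gives $E'=J$ away from $0$, and
$$dJ=hu''-uh''\ \ge\ h^2\,dt+(\tilde\lambda-\lambda)h(0)\,\delta_0. \tag{10}$$
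In particular, **$E$ is convex on each of $(-\infty,0)$ and $(0,\infty)$.**

**Lemma 4.** *For large $|t|$, the function $u$ has a zero in $[t,t+C\log|t|]$. Moreover $J\le0$ on $(0,\infty)$ and $J\ge0$ on $(-\infty,0)$.*

*Proof.* We have $u\ge0$ at zeros of $D$, and $u\le0$ at zeros of $\tilde D$. So the first claim follows from Lemma 3 and the intermediate value theorem.

At zeros $z$ of $u$, Lemma 3 gives
$$E(z)=u'(z)^2=O(\log^4|z|)\qquad(|z|\to\infty).$$
If $J(t)>0$ for some $t>0$, convexity would force $E$ to grow at least linearly at $+\infty$, a contradiction. The negative half-line is symmetric. ∎

**Proof of uniqueness in Theorem A.** If both solutions are free, or both are pinned, then $(\tilde\lambda-\lambda)h(0)=0$. For $s<0<t$, (10) and Lemma 4 give
$$\int_s^th^2\le J(t)-J(s)\le0.$$
So $h=0$. By (9), $u$ is then affine on each half-line. It has infinitely many zeros on each, so $u=0$, and hence $\tilde\lambda=\lambda$. ∎

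## 5. Existence and convergence

Consider sample data for which there are a tame path $w$ and a constant $M$ with
$$w_n\to w\ \text{ locally uniformly},\qquad |w_n(t)|\le M(1+|t|)\ \text{ for all }n,t. \tag{11}$$

**Lemma 5.** *Under (11), the free sample solutions converge to a free solution for $(dt,q,w)$, and the pinned ones converge to a pinned solution. The convergence of $g$, $D$ and $D'$ is locally uniform.*

*Proof.* Within this proof, write $(g_n,D_n,\lambda_n)$ for either sequence. By uniqueness, it suffices to show that every subsequence has a further subsequence converging to a solution of the same kind.

*Zeros.* Fix $K$. For large $n$, Lemma 2 shows that a gap meeting $[-K,K]$ has either $L<1$ or $L^3\le CM(1+K+L)$. So these gaps have bounded length. Thus, for every $s>0$, there are bounded sequences $z_n,z_n'$ of zeros of $D_n$ with $s\le z_n\le z_n'-1$.

*Bounds on $g_n$.* By (2),
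$$D_n''\big((z_n,z_n')\big)\le0\le D_n''\big([z_n,z_n']\big).$$
With (1), (3) and (11), this gives
$$\int_{(z_n,z_n')}g_n\,d\mu_n\ge-C,\qquad \int_{[z_n,z_n']}g_n\,d\mu_n\le C.$$
Both intervals eventually have $\mu_n$-measure at least $1/2$. By continuity, $|g_n(p_n)|\le2C$ at some point $p_n\in[z_n,z_n']$. The same argument works on the negative half-line.

Take two such bounded sequences of points to the left of $-K$ and two to the right of $K$, at mutual distances at least $1$. By concavity, the slopes of $g_n$ between the two inner points lie between the slopes of the two outer chords. Those slopes are bounded. So the $g_n$ are uniformly bounded and uniformly Lipschitz on $[-K,K]$.

*Bounds on $D_n$ and $\lambda_n$.* By (1), $D_n'$ now has bounded oscillation on each of $(-K,0)$ and $(0,K)$. For large $K$, both intervals contain zeros of $D_n$. By (2), the functions $D_n'$ are therefore locally uniformly bounded, and hence so are the $D_n$. The jump of $D_n'$ at $0$ is $\lambda_n+O(1)$, so $\lambda_n$ is bounded too.

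*Passing to the limit.* By Arzelà–Ascoli, there is a subsequence along which $g_n\to g$ and $D_n\to D$ locally uniformly, $\lambda_n\to\lambda$, and $D_n'(0)$ converges. By (3), (11) and the integrated form of (1), $D_n'$ converges locally uniformly, and the first equation in (1) holds for $(dt,q,w)$.

Clearly $g$ is concave and $D\ge0$, and the condition $\lambda=0$ or $g(0)=0$ is preserved. On a compact interval where $D>0$, eventually $D_n>0$. There $g_n$ is affine, and hence so is $g$. Thus $\int D\,d\kappa_g=0$. ∎

**Proof of existence and measurability in Theorem A.** Let $w$ be tame. Let $\pi_n(t)$ be the largest $t_i$ not exceeding $\max(t,t_1)$. Choose the numbers $\varepsilon_i$ so that
$$w_n(t)=w(\pi_n(t))-w(\pi_n(0)).$$
Then (11) holds, so Lemma 5 produces both solutions.

Fitted values are projections onto closed convex sets, so these sample solutions depend continuously on $w$. Their limits are therefore Borel functions of $w$. ∎

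**Proof of Theorem B.** Now let the errors satisfy (A4). By (3) and Donsker's theorem, $w_n\to_d\sigma W$ in the Skorokhod space on $\mathbb R$.

Put $M_n=\sup_t|w_n(t)|/(1+|t|)$. By (A1), at most $C2^kn^{4/5}$ of the $t_i$ lie in $[-2^k,2^k]$. Kolmogorov's inequality gives
$$P(M_n>M)\le\sum_{k\ge0}P\Big(\sup_{|t|\le2^k}|w_n(t)|>M2^{k-1}\Big)\le\sum_{k\ge0}\frac{C2^k}{M^24^{k}}\le\frac{C}{M^2}.$$

So $(w_n,M_n)$ is tight. By the theorems of Prohorov and Skorokhod, every subsequence has a further subsequence along which these pairs can be realized so as to converge almost surely. The limit of $w_n$ has the law of $\sigma W$. It is continuous, so the convergence is locally uniform.

Thus (11) holds almost surely along this subsequence. Lemma 5 gives $(g_n,g_n^0)\to(\hat r_{a,\sigma},\hat r_{a,\sigma}^0)$ locally uniformly, almost surely. The limit law does not depend on the subsequence, which proves the theorem. ∎

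## 6. The likelihood ratio statistic

Fix limit data, with free solution $(g,D,0)$ and pinned solution $(g^0,D^0,\lambda)$. We use the notation of Section 4, with $h=g-g^0$ and $u=D^0-D$.

**Lemma 6.** *The functions $h^2$, $hg$ and $hg^0$ are integrable on $\mathbb R$, and*
$$\int hg^0\,dt=\int D\,d\kappa_{g^0},\qquad -\int hg\,dt=\int D^0\,d\kappa_g+\lambda g(0). \tag{12}$$

*Proof.* We first show that the effect of the constraint decays rapidly. By symmetry it suffices to treat $+\infty$.

By Lemma 4, $E$ is nonincreasing on $(0,\infty)$. It is nonnegative at the zeros of $u$, which are unbounded, so it is nonnegative on all of $(0,\infty)$. Put $e(R)=\int_R^\infty h^2$. By (10), the bound $J\le0$ and the convexity of $E$,
$$e(2R)\le-J(2R)\le E(R)/R. \tag{13}$$

For large $R$, Lemma 4 gives zeros $z,z'$ of $u$ with
$$2R\le z<z'\le2R+C\log R\le3R.$$
By Rolle's theorem, $u'$ vanishes between them. Since $u''=h$ there, Cauchy–Schwarz and (13) give
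$$E(3R)\le E(z)=u'(z)^2\le C(\log R)\,e(2R)\le \frac{C\log R}{R}\,E(R).$$
For every $p$ we thus have $E(3R)\le3^{-p}E(R)$ for all large $R$. So $E$ decays faster than every power, and by (13) so does $e$.

For large $t$, both $u$ and $u'$ vanish somewhere in $[t,2t]$. Therefore
$$|u'(t)|\le(t\,e(t))^{1/2},\qquad |u(t)|\le t\sup_{s\ge t}|u'(s)|,$$
and these also decay faster than every power.

Let $G$ be $g$ or $g^0$. By (1), tameness and Lemma 3,
$$\int_t^{t+1}(G-q)\,ds=O(\log^2|t|).$$
So $G=O(t^2)$ at some point of each interval $[t,t+1]$. Comparing slopes with chords, as in Lemma 5, gives $|G(t)|+|G'(t)|=O(t^2)$. Integrability now follows from Cauchy–Schwarz on unit intervals.

Finally, by (9),
$$d(u'G-uG')=hG\,dt+\lambda G(0)\delta_0+u\,d\kappa_G,$$
and $u'G-uG'\to0$ at $\pm\infty$. We have $u\kappa_{g^0}=-D\kappa_{g^0}$ and $u\kappa_g=D^0\kappa_g$. Integrating over $\mathbb R$ gives (12). ∎

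**Proof of Theorem C.** First assume (11), and put $h_n=g_n-g_n^0$. We have $T_n=Q_n(g_n^0)-Q_n(g_n)$. Applying (4) at each of the two estimators gives
$$
\begin{aligned}
T_n&=\int h_n^2\,d\mu_n+2\int D_n\,d\kappa_{g_n^0},\\
-T_n&=\int h_n^2\,d\mu_n+2\int D_n^0\,d\kappa_{g_n}+2\lambda_ng_n(0).
\end{aligned}
$$

By Lemma 5, $\lambda_ng_n(0)\to\lambda g(0)$, and all four integrands converge locally uniformly. The measures converge vaguely. For $\mu_n$ this is (3). The measures $\kappa_{g_n}$ and $\kappa_{g_n^0}$ are nonnegative and converge as distributions.

All four integrands are nonnegative. Inserting a continuous compactly supported cutoff and letting it increase to $1$ shows that the lower limit of each integral is at least the corresponding limit integral. By (12),
$$
\begin{aligned}
\liminf T_n&\ge\int(h^2+2hg^0)\,dt=\int\big(g^2-(g^0)^2\big)\,dt,\\
\liminf(-T_n)&\ge\int(h^2-2hg)\,dt=-\int\big(g^2-(g^0)^2\big)\,dt.
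\end{aligned}
$$
So $T_n\to\int(g^2-(g^0)^2)\,dt$. The Skorokhod representation in the proof of Theorem B now gives
$$T_n\to_d\int\big(\hat r_{a,\sigma}^2-(\hat r_{a,\sigma}^0)^2\big)\,dt.$$

It remains to rescale. Put $b=(a/\sigma)^{2/5}$ and $\gamma=\sigma^{4/5}a^{1/5}$, so that $\gamma b^2=a$ and $\gamma^2/b=\sigma^2$. If $(g,D,\lambda)$ is a solution for $(dt,-12t^2,W)$, then
$$\big(\gamma g(b\,\cdot),\ \gamma b^{-2}D(b\,\cdot),\ \gamma b^{-1}\lambda\big)$$
is a solution of the same kind for $(dt,q,\gamma b^{-1}W(b\,\cdot))$. The last path has the law of $\sigma W$.

By uniqueness, $(\hat r_{a,\sigma},\hat r^0_{a,\sigma})$ has the law of $\gamma\,(\hat r_{1,1},\hat r^0_{1,1})(b\,\cdot)$. So the limit of $T_n$ has the law of $(\gamma^2/b)\mathbb D=\sigma^2\mathbb D$. ∎

## 7. Identification with the known limit processes

Nothing above depends on this section. Put $X(t)=\sigma W(t)-4at^3$ and $Y(t)=\int_0^tX(s)\,ds$.

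For a free solution, $H=Y-D$ lies below $Y$, has concave second derivative $g$, and satisfies $\int(H-Y)\,dH'''=0$. These conditions define the invelope of [8]. So Theorem A also reproves its existence and uniqueness.

Doss [4, Theorem 3] describes the constrained process as a concave $g$ with $g(0)=0$, as follows. Let $\tau_L\le0\le\tau_R$ be its nearest knots on either side of $0$; they lie in the support of $\kappa_g$. Define $\Delta_R$ on $[0,\infty)$ by
$$\Delta_R''=dX-g\,dt,\qquad \Delta_R(\tau_R)=\Delta_R'(\tau_R)=0.$$
Define $\Delta_L$ on $(-\infty,0]$ in the same way, using $\tau_L$. In his notation these are $Y_R-H_R$ and $Y_L-H_L$. His conditions are that $\Delta_L(0)=\Delta_R(0)$, that both functions are nonnegative, and that both have integral zero against $\kappa_g$.

If these conditions hold, gluing $\Delta_L$ and $\Delta_R$ gives a pinned solution, with $\lambda=\Delta_R'(0)-\Delta_L'(0)$. Hence **any function satisfying Doss's conditions equals our $\hat r^0_{a,\sigma}$**. This proves his uniqueness theorem and identifies his limit with ours.

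Conversely, take our pinned solution. Its knots $\tau_L,\tau_R$ are finite, by the first step in the proof of Lemma 3, and $D$ vanishes at both. If $\tau_R>0$, then $D'(\tau_R)=0$ by (2), so $D=\Delta_R$ on $[0,\infty)$. If $\tau_R=0$, we have instead
$$D(t)=\Delta_R(t)+D'(0+)\,t.$$
The left side is analogous.

So the two descriptions are equivalent once the normalization $\Delta'(\tau)=0$ is dropped at a knot $\tau=0$. Doss's finite-sample process does contain the corresponding linear term, with coefficient $A_{n,R}$.

**Remark (the correction is necessary).** Without it, the printed conditions have no solution on an event of positive probability. To see this, take
$$g^*(t)=\min(-12a|t|,\,q(t)),\qquad D^*(t)=|t|(1-|t|)_+^2,\qquad\lambda^*=2.$$
Equation (1) then defines a tame path $w^*$, constant on each of $(-\infty,-1]$ and $[1,\infty)$, for which this triple is the pinned solution.

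The proof of Lemma 5 applies unchanged to a sequence of limit data satisfying (11), since their gaps are bounded by Lemma 3. Hence there are $\epsilon,\eta>0$ such that, whenever $w$ is tame and
$$\sup_t\frac{|w(t)-w^*(t)|}{1+|t|}<\eta, \tag{14}$$
the pinned solution has $D'>1/2$ on $(0,\epsilon)$, has $D'<-1/2$ on $(-\epsilon,0)$, and has $g$ not affine on $(-\epsilon,\epsilon)$.

Then $D>0$ for $0<|t|<\epsilon$, so $g$ has a kink at $0$. Thus $\tau_R=0$ while $D'(0+)\ne0$. By uniqueness, the uncorrected conditions have no solution for such $w$.

Finally, $\sigma W$ satisfies (14) with positive probability. This follows from the full support of Wiener measure on a large interval $[-K,K]$, together with the strong law for the independent increments outside it.

## References

1. M. Banerjee and J. A. Wellner, Likelihood ratio tests for monotone functions. *Ann. Statist.* 29 (2001), 1699–1731.
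2. E. Berchio, A. Ferrero, F. Gazzola and P. Karageorgis, Qualitative behavior of global solutions to some nonlinear fourth order differential equations. *J. Differential Equations* 251 (2011), 2696–2727.
3. H. Deng, Q. Han and B. Sen, Inference for local parameters in convexity constrained models. arXiv:2006.10264.
4. C. R. Doss, Concave regression: value-constrained estimation and likelihood ratio-based inference. *Math. Program.* 174 (2019), 5–39. Statements and numbering refer to arXiv:1805.09873.
5. C. R. Doss and J. A. Wellner, Univariate log-concave density estimation with symmetry or modal constraints. arXiv:1611.10335.
6. C. R. Doss and J. A. Wellner, Inference for the mode of a log-concave density. *Ann. Statist.* 47 (2019), 2950–2976.
7. P. Ghosal and B. Sen, On univariate convex regression. arXiv:1608.04167.
8. P. Groeneboom, G. Jongbloed and J. A. Wellner, A canonical process for estimation of convex functions: the "invelope" of integrated Brownian motion $+t^4$. *Ann. Statist.* 29 (2001), 1620–1652.
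9. P. Groeneboom, G. Jongbloed and J. A. Wellner, Estimation of a convex function: characterizations and asymptotic theory. *Ann. Statist.* 29 (2001), 1653–1698.
10. E. Mammen, Nonparametric regression under qualitative smoothness assumptions. *Ann. Statist.* 19 (1991), 741–759.
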